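\documentclass[aps,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Long-Lived Complex Discrete Time Crystals in a Stack of Ultracold Atomic Clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $M$ mutually impenetrable clouds of attractive bosons, stacked above a mirror that oscillates with period $T$. A variational calculation for two clouds of two atoms each has suggested that such a stack forms a complex discrete time crystal. We prove from the full many-body Schr\"odinger equation that it does so when the atom number $N$ per cloud is large, for every $M$ and for every fixed attraction, however weak. For any distinct resonances $s_1,\dots,s_M$, the stack moves with period $\mathrm{lcm}(s_1,\dots,s_M)\,T$ for a time at least $N^{1/8}$. If the collisions occur one at a time, then for almost every driving amplitude in the stable range the lifetime is at least $\exp(N^\alpha)$, with $\alpha>0$. Coprime resonances force two clouds to reach the mirror together. For two clouds, a small population imbalance of a definite sign splits this triple collision and gives the same stretched-exponential bound. This covers the period-$6T$ crystal at the driving parameters originally proposed.
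\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Time crystals go back to Wilczek's question of whether a many-body system can order in time as a solid orders in space~\cite{Wilczek}. In equilibrium the answer is negative for interactions of sufficiently short range~\cite{Watanabe}. A periodically driven system, however, can lock onto a multiple of the driving period and form a discrete time crystal (DTC)~\cite{Sacha,Khemani,Else}.

The first proposed DTC was a cloud of attractive bosons bouncing on an oscillating mirror~\cite{Sacha}. Its stability has been examined with Bogoliubov, truncated Wigner and two-mode methods~\cite{Kuros,Wang1,Wang2}. For bosons on a ring, where a rotating frame removes the time dependence, stability has been established exactly~\cite{Giergiel}. That argument does not apply to the mirror.

Stacks of impenetrable bodies on the mirror were analyzed classically in Ref.~\cite{Classical}. Golletz and Sacha~\cite{GS} then treated two quantum clouds in the $2{:}1$ and $3{:}1$ resonances and found a \emph{complex DTC} with six times the driving period. Their calculation minimizes the quasi-energy of a Jastrow ansatz for two atoms per cloud, within a few resonant modes. It finds symmetry breaking at couplings $|g|\gtrsim415$ and does not address the lifetime. They conjectured that the effect persists for more atoms and for more clouds.

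Here we prove both conjectures in the limit of many atoms and bound the lifetime from below. We keep the contact interactions, the hard mirror and all modes of the continuum. Each cloud forms a bound state~\cite{McGuire} whose excitation gap grows as $N^2$, while its kinetic energy grows as $N$. It should therefore move as one body, with effective Planck constant $1/N$. The main task is to control the collisions of these composite bodies to very high order, uniformly in the number of atoms.

The suppression of break-up below the gap was used for soliton scattering in Refs.~\cite{WeissCastin,Billam}. We combine it with Gaussian-beam quasimodes on stable orbits~\cite{Ralston}, truncation of semiclassical series at high order~\cite{HJ}, and Agmon estimates~\cite{Agmon}. Uniformity in $N$ comes from a Rellich estimate of the kind used for scattering by rough surfaces~\cite{CWM}, which we apply in the many-body configuration space.

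Section~\ref{sec:model} describes the model, first for independent clouds and then for the stack. Section~\ref{sec:results} states and proves the results, and Sec.~\ref{sec:summary} summarizes them and their limits.

\section{Model}\label{sec:model}

There are $M\ge2$ clouds, and cloud $\sigma$ contains $N_\sigma$ bosons. In gravitational units and in the frame of the mirror, the Hamiltonian is
\begin{equation}
H(t)=\sum_{\sigma=1}^M\Big[\sum_{j=1}^{N_\sigma}\Big(-\tfrac12\partial^2_{x_{\sigma j}}+f(t)\,x_{\sigma j}\Big)
+g_\sigma\sum_{j<k}\delta(x_{\sigma j}-x_{\sigma k})\Big],
\qquad f(t)=1-\lambda\cos\omega t,
\label{eq:H}
\end{equation}
with $0<\lambda<1$ and $T=2\pi/\omega$. The mirror and the infinite inter-species repulsion impose Dirichlet conditions on the convex cone
\[
\Omega=\{0<x_{1j}\ \text{ and }\ x_{\sigma j}<x_{\sigma+1,k}\ \text{ for all }\sigma,j,k\}.
\]
For $M=2$ this is the stacked sector of the model of Ref.~\cite{GS}, with time shifted by $T/2$. The quadratic forms of $H(t)$ have a common domain and are smooth in $t$, so they generate a unitary propagator that preserves this domain~\cite{Kisynski}.

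Throughout we assume
\begin{equation}
|N_\sigma-N|\le N^{2/3},\qquad N^{-\alpha}\le -g_\sigma\le N,
\label{eq:range}
\end{equation}
with a small $\alpha>0$. Any fixed couplings $g_\sigma<0$ satisfy this for large $N$. We set
\[
\ep=N^{-1/2},\qquad \Lambda=\lfloor N^{2\alpha}\rfloor,\qquad \ell=\Lambda^2 .
\]
Positive constants $c,C$ may depend on the drive and on the resonant orbits chosen below. They do not depend on $N$, $N_\sigma$, $g_\sigma$ or $\alpha$. We first take $\alpha$ so small that $\Lambda^C\le N^{1/100}$ for each of the finitely many exponents $C$ that occur, and then take $N$ large. A quantity is \emph{negligible} if it is at most $N^Ce^{-c\Lambda}$.

\subsection{Independent atomic clouds}

Away from the boundary, the center of mass $X_\sigma$ of each cloud separates from its relative coordinates. We denote all relative coordinates together by $r$. The internal ground state is~\cite{McGuire}
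\[
\chi(r)\propto\prod_\sigma\exp\Big(-\frac{|g_\sigma|}{2}\sum_{j<k}|x_{\sigma j}-x_{\sigma k}|\Big),
\qquad E_b=-\sum_\sigma\frac{g_\sigma^2N_\sigma(N_\sigma^2-1)}{24}.
\]
From now on we subtract $E_b$ from $H$, and we write $h=(H_{\rm int}-E_b)/N\ge0$ for the scaled internal Hamiltonian. A smooth measure of the size of the clouds is
\[
D(r)=2\sum_\sigma\log\sum_{j,k}e^{N(x_{\sigma j}-x_{\sigma k})}.
\]
It exceeds $2N$ times the sum of the cloud diameters by an amount between $0$ and $C\log N$. It also obeys $|\nabla D|\le CN$ and $|\nabla^2D|\le CN^2$.

\begin{lemma}\label{lem:cloud}
We have $h\ge\Delta(1-|\chi\rangle\langle\chi|)$ with $\Delta=cN/\Lambda^2$. For some constant $c_1>0$, also $\langle\chi,e^{c_1D/\Lambda}\chi\rangle\le N^C$.
\end{lemma}

\begin{proof}
Consider one cloud with $n$ atoms and coupling $g$. Under the density $\chi^2$, the gaps $d_i$ between consecutive atoms are independent exponential variables with rates $|g|\,i(n-i)$. The energy of $\chi\phi$ above the ground state is $\frac12\mathbb E|\nabla\phi|^2$. Here $|\nabla\phi|^2=\sum_i|a_i-a_{i-1}|^2$, with $a_i=\partial\phi/\partial d_i$ and $a_0=a_n=0$. The Poincar\'e inequality for exponential variables and the discrete Hardy inequality give
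\[
\mathrm{Var}\,\phi\le\frac4{g^2}\,\mathbb E\sum_i\frac{|a_i|^2}{i^2(n-i)^2}
\le\frac8{g^2n^2}\,\mathbb E\sum_i\Big(\frac{|a_i|^2}{i^2}+\frac{|a_i|^2}{(n-i)^2}\Big)
\le\frac{64}{g^2n^2}\,\mathbb E|\nabla\phi|^2 .
\]
The gap is thus at least $g^2n^2/128$. Independence also gives
\[
\mathbb E\,e^{|g|(n-1)\sum_id_i/2}=\prod_i\Big(1-\frac{n-1}{2i(n-i)}\Big)^{-1}
\le\exp\sum_i\frac{n-1}{i(n-i)}\le e^2n^2 .
\]
Both claims follow because $|g|\ge1/\Lambda$.
\end{proof}

Next consider a classical point body. Fix integers $1\le s_1<\dots<s_M$ and integer offsets $j_1,\dots,j_M$. The $s_i{:}1$ resonant orbit $\bar x_i$ hits the mirror at the times $(j_i+s_i\mathbb Z)T$, with speed $k_i=s_iT/2$. Between consecutive impacts $t'$ and $t''$ it is given exactly by
\begin{equation}
\bar x_i(t)=\tfrac12(t-t')(t''-t)+\frac{\lambda}{\omega^2}(1-\cos\omega t).
\label{eq:orbit}
\end{equation}

Suppose a body with acceleration $-\beta f(t)$ is reflected at $z=0$, at time $t_c$ and with speed $k$. A displacement $\delta z$ delays the impact by $\delta z/k$. Deviations extrapolated to the time $t_c$ therefore transform as
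\begin{equation}
\delta z\to-\delta z,\qquad \delta p\to-\delta p+\frac{2\beta f(t_c)}{k}\,\delta z .
\label{eq:linrefl}
\end{equation}
For the orbit~\eqref{eq:orbit}, one flight followed by one impact gives the matrix
\begin{equation}
\begin{pmatrix}-1&-s_iT\\ 4(1-\lambda)/(s_iT)&3-4\lambda\end{pmatrix}.
\label{eq:matrix}
\end{equation}
A symplectic rescaling removes $s_iT$. All these matrices are thus conjugate to one and the same rotation, by an angle $\theta\in(0,\pi)$ with $\cos\theta=1-2\lambda$. This is the familiar stable orbit of the bouncing ball~\cite{Holmes}.

We call $\lambda$ \emph{Diophantine} if $|e^{ij\theta}-1|\ge cj^{-\nu}$ for some $\nu$ and all $j\ge1$. Almost every $\lambda$ is Diophantine. So is every rational $\lambda\ne\frac14,\frac12,\frac34$. Indeed, $2\cos\theta$ is then rational and not an integer, so $e^{i\theta}$ is algebraic and not a root of unity. For such numbers the bound follows from Baker's theorem~\cite{Baker}.

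\subsection{Interacting atomic clouds}

Put $b_\sigma=(N_\sigma/N)^{1/2}$ and $Q_\sigma=b_\sigma X_\sigma$. The Schr\"odinger equation and its domain become, without approximation,
\begin{equation}
i\ep^2\partial_t\Psi=\Big[-\frac{\ep^4}2\nabla_Q^2+f(t)\,b\cdot Q+h\Big]\Psi,
\qquad
\Omega=\{z_\sigma>\ep^2\rho_\sigma(r)\ \text{ for all }\sigma\}.
\label{eq:scaled}
\end{equation}
Here $z_\sigma=\nn_\sigma\cdot Q$, with $|\nn_\sigma|=1$, is a positive multiple of $X_\sigma-X_{\sigma-1}$, and $X_0=0$. Distinct normals satisfy $\nn_\sigma\cdot\nn_{\sigma'}\le0$. The continuous function $\rho_\sigma$ measures how far the outermost atoms reach into the gap, and $0<\rho_\sigma\le D$ almost everywhere.

The classical counterpart of Eq.~\eqref{eq:scaled} is a billiard in the wedge $\{z_\sigma>0\}$, that is, a stack of elastic point bodies. Equal masses exchange their velocities in a collision~\cite{Wojtkowski,Classical}. Hence the ordered list
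\[
\bar X_1(t)\le\dots\le\bar X_M(t)\quad\text{of the numbers}\quad\bar x_1(t),\dots,\bar x_M(t)
\]
is a motion of the equal-mass stack. It has period $LT$, where $L=\mathrm{lcm}(s_1,\dots,s_M)$.

No smaller multiple of $T$ is a period. Any piece of an arc~\eqref{eq:orbit} determines $t'$ and $t''$, so $\bar X_\sigma$ can have period $jT$ only if $s_i$ divides $j$ for every orbit $\bar x_i$ that it follows on some interval. In particular, if $s_1\ge2$, every cloud breaks the time translation symmetry. For $(s_1,s_2)=(2,3)$ each cloud follows both orbits in turn, so each has the full period $6T$.

An \emph{event} is an impact of one orbit $\bar x_i$ or a crossing of two. We call the pattern $(s_i,j_i)$ \emph{simple} if no two events are simultaneous. For $M=2$ and $\gcd(s_1,s_2)>1$, the offsets $(0,1)$ give a simple pattern. Coprime resonances never do, because by the Chinese remainder theorem their impacts sometimes coincide.

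Simple patterns exist for every $M$. Fix distinct positive integers $p_i$, put $s_i=dp_i$, and measure time in units of $dT$. Impacts occur at $\phi_i+p_i\mathbb Z$, where $\phi_i=j_i/d$. Arcs of lengths $p,p'$ with midpoints $u,u'$ can cross only at the time
\[
\frac{u+u'}2+\frac{p^2-p'^2}{8(u'-u)}.
\]
Each event time is therefore a rational function of exactly those $\phi_i$ that take part in the event. Coincidences confine $\phi\in[0,1]^M$ to finitely many proper algebraic subsets. Some open cube avoids them, and for every large $d$ it contains a point $(j_i/d)$. The resulting period is $d\,\mathrm{lcm}(p_1,\dots,p_M)\,T$.

Finally, let $q(t)$ be a billiard trajectory, with momentum $p=\dot q$ and action $\mathcal S=\int(\frac12|p|^2-f\,b\cdot q)\,dt$. To a \emph{profile} $\varphi\in L^2(\mathbb R^M)$ we associate the wave packet
\begin{equation}
\cJ_t\varphi=\ep^{-M/2}\,e^{i[\mathcal S+p\cdot(Q-q)]/\ep^2}\,
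\varphi\Big(\frac{Q-q}{\ep}\Big)\,\chi(r),
\label{eq:packet}
\end{equation}
restricted to $\Omega$. Without the boundary, it solves Eq.~\eqref{eq:scaled} exactly when $i\partial_t\varphi=-\frac12\nabla^2\varphi$.

\section{Methodology and Results}\label{sec:results}

Fix a time $t_0$ at which no event occurs, and let $\cU$ be the exact propagator from $t_0$ to $t_0+T$. Let $P(t)$ be the probability that \emph{every} atom of \emph{every} cloud $\sigma$ is found within $N^{-1/4}$ of $\bar X_\sigma(t)$. In both theorems $M$, $\omega$, $\lambda$ and the pattern are fixed, and $\alpha>0$ depends only on them.

\begin{theorem}\label{thm:all}
Let $N_\sigma=N$ for all $\sigma$. For every pattern, every $\lambda\in(0,1)$, all large $N$ and all couplings in the range~\eqref{eq:range}, there is an initial state with
\[
P(t)\ge1-N^{-1/2}\qquad\text{for }0\le t-t_0\le N^{1/8}.
\]
\end{theorem}

\begin{theorem}\label{thm:long}
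Let $\lambda$ be Diophantine. Assume Eq.~\eqref{eq:range} and one of the following:
\begin{itemize}
\item[(a)] the pattern is simple;
\item[(b)] $M=2$, the resonances are coprime, and $\mathrm{sgn}(\kappa)\,(N_2-N_1)\ge N^{3/5}$, where
\[
\kappa=s_1\cot\frac{s_1\theta}2+s_2\cot\frac{s_2\theta}2\ne0 .
\]
\end{itemize}
Put $t_*=\exp(N^\alpha)$. For large $N$ the following hold.
\begin{itemize}
\item[(i)] There are a normalized state $\Psi_*$ and a real $E_*$ with $\|\cU^L\Psi_*-e^{-iE_*LT}\Psi_*\|\le t_*^{-2}$. Starting from $\Psi_*$,
\[
P(t)\ge1-t_*^{-1}\qquad\text{for }0\le t-t_0\le t_* .
\]
\item[(ii)] Up to errors $t_*^{-1}$, the $L$ cat states
\[
L^{-1/2}\sum_{j=0}^{L-1}e^{i(E_*+m\omega/L)jT}\,\cU^j\Psi_*,\qquad m=0,\dots,L-1,
\]
are orthonormal and satisfy the eigenvalue equation of $\cU$ with quasi-energies $E_*+m\omega/L$.
\item[(iii)] Let $\varphi\in L^2(\mathbb R^M)$ be any fixed normalized profile. Start from the normalized packet $\cJ_{t_0}\varphi$ on the periodic trajectory of Lemma~\ref{lem:classical}. Then $\inf_{0\le t-t_0\le t_*}P(t)\to1$ as $N\to\infty$.
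\end{itemize}
\end{theorem}

Part (ii) is the spectral signature of a spontaneously broken $\mathbb Z_L$ symmetry. Part (iii) shows that the shape of the initial packet needs no tuning.

The drive of Ref.~\cite{GS} has $\omega=1.4$, $\lambda=0.07$ and $(s_1,s_2)=(2,3)$. This $\lambda$ is rational and Diophantine, and $\theta<\pi/3$ gives $\kappa>0$. Thus, for any fixed $g_1,g_2<0$, the period-$6T$ motion lasts for a time at least $\exp(N^\alpha)$ when the upper cloud has between $N^{3/5}$ and $N^{2/3}$ more atoms than the lower one. Theorem~\ref{thm:all} covers exactly equal populations.

The proof has four steps. We find classical trajectories with separated collisions, solve the stationary many-body reflection problem, carry a wave packet through one collision, and then iterate.

\subsection{Classical trajectories}

We call a trajectory \emph{clean} if:
\begin{itemize}
\item its speed and its number of collisions per period are at most $C$;
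\item $|\dot z_\sigma|\ge c$ whenever $z_\sigma\le c$;
\item its collisions are at least $N^{-0.47}$ apart in time.
\end{itemize}
A reflection on another face can only lower $\dot z_\sigma$, because $\nn_\sigma\cdot\nn_{\sigma'}\le0$. A small $z_\sigma$, followed in the time direction in which it decreases, therefore keeps decreasing at rate at least $c$ until it vanishes. Hence a clean trajectory obeys
\begin{equation}
z_\sigma(t)\ge c\min\{1,\ \text{time from $t$ to the nearest collision on face }\sigma\}.
\label{eq:distance}
\end{equation}
Let $\mathsf M$ be the monodromy matrix of the $M$ independent orbits over $[t_0,t_0+LT]$. By Eq.~\eqref{eq:matrix}, it is conjugate to rotations in a common sense by the angles $\theta L/s_i$.

\begin{lemma}\label{lem:classical}
In the setting of Theorem~\ref{thm:all} there is a clean trajectory on $0\le t-t_0\le N^{1/8}$ whose linearized flow is bounded by $C$. In the setting of Theorem~\ref{thm:long} there is a clean $LT$-periodic trajectory with monodromy matrix $\mathsf M+O(N^{-1/3})$. Both stay within $O(N^{-1/3})$ of $\bar X(t)$.
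\end{lemma}

\begin{proof}
Two orbits $\bar x_i$ that meet have different velocities, and different nonzero speeds if they meet on the mirror. The nearby trajectories constructed below inherit this property. Of the conditions for being clean, only the separation of collisions needs checking.

\emph{Equal masses.} Let $A=N^{-1/3}$, and let $J$, of order $N^{1/8}$, be the number of periods $LT$ to be covered. Displace the independent bodies by $\delta_0\in\mathbb R^{2M}$ with $|\delta_0|\le A$, in a Euclidean norm preserved by $\mathsf M$. Since $JA\to0$, the displacement after $j\le J$ periods is $\delta_j=\mathsf M^j\delta_0+O(JA^2)$. The linearized flow is bounded by $C(1+CA)^J\le C'$.

In period $j$, an event $e$ is shifted in time by $l_e(\delta_j)+O(A^2)$. The linear form $l_e$ depends on exactly those bodies that take part. If orbits $i$ and $i'$ reach the mirror together, the displaced bodies have impacts at $t_i,t_{i'}$ and two crossings at
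\begin{equation}
\frac{k_it_i\pm k_{i'}t_{i'}}{k_i\pm k_{i'}}+O(A^2).
\label{eq:cross}
\end{equation}
In all cases, events that coincide at zero displacement have distinct forms $l_e$.

Each slab $|(l_e-l_{e'})(\mathsf M^j\delta_0)|<cA/J$ fills a fraction at most $Cc/J$ of the ball $|\delta_0|\le A$. There are $O(J)$ slabs, so for small $c$ some $\delta_0$ avoids them all. The collisions are then separated by at least $cA/J-CJA^2\ge c'N^{-11/24}\gg N^{-0.47}$.

\emph{Case (a).} The return map over $LT$ is smooth in the initial data and in the masses. Since $\theta/\pi$ is irrational, $1$ is not an eigenvalue of $\mathsf M$. The implicit function theorem gives the trajectory, and its collisions are a time of order one apart.

\emph{Case (b).} Shift time by a multiple of $T$ so that the common impact, which is unique modulo $LT$, is at $t=0$. Put $\gamma=(N_1-N_2)/(N_1+N_2)$. Near $t=0$ prescribe the collision sequence mirror, pair, mirror, pair, and for the moment allow negative flight times. The resulting return map is smooth. At $\gamma=0$ it is the map of the independent bodies, so it has a fixed point that depends smoothly on $\gamma$. We must show that the three short flight times of this fixed point are positive.

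Let $t_1,t_2$ be the times at which the two incoming free-fall paths would reach the mirror. For every $\gamma$, the three flight times vanish when $t_1=t_2$. By Eq.~\eqref{eq:cross}, they equal $t_2-t_1$ times smooth factors close to
\[
\frac{k_2}{k_1+k_2},\qquad\frac{k_1}{k_1+k_2},\qquad\frac{k_1}{k_2-k_1}.
\]

We compute $t_2-t_1$ to first order in $\gamma$. A pair collision at relative speed $v$ exchanges the two velocities and adds $\gamma v$ to both. To first order, the effects of these kicks add. The kicks away from $t=0$ are symmetric under $t\to-t$. Their periodic response is unique, hence even in time, so it does not move $t_1$ or $t_2$.

The two collisions at $t=0$ have $v=k_1+k_2$ and $v=k_2-k_1$. The first occurs after the bounce of orbit 1 and before that of orbit 2. Together they change the outgoing speeds by
\[
v_1=2\gamma k_2,\qquad v_2=-2\gamma k_1 .
\]
By Eq.~\eqref{eq:matrix}, the delays of the $n=L/s_i$ impacts of orbit $i$ then obey
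\[
\delta t_{m+1}-2\cos\theta\,\delta t_m+\delta t_{m-1}=2v_i\,\delta_{m,0},\qquad m\in\mathbb Z_n .
\]
The solution is $\delta t_m=v_i\cos[(m-n/2)\theta]/[\sin\theta\,\sin(n\theta/2)]$ for $0\le m\le n$. Therefore
\begin{equation}
t_2-t_1=-\frac{\gamma\,\kappa\,T}{\sin\theta}+O(\gamma^2).
\end{equation}
Under assumption (b) this is at least $cN^{-2/5}$. The fixed point is thus a true trajectory, and it is clean.
\end{proof}

\subsection{Stationary reflection of composite bodies}

Fix one face, with normal $\nn$ and boundary function $\rho$, and put $y=z/\ep^2$. Fix a normal speed $k\in[c,C]$, and let $E=k^2/2$ and $R=3\ell$. We work on the domain
\[
\min\{\rho(r),\ell\}<y<R ,
\]
whose lower boundary is the true one wherever $D\le\ell$. Let $\cV$ be the bosonic $H^1$ functions on $0<y<R$ that vanish below this boundary. We write $K(v,u)$ for the form of
\[
K=-\tfrac12\partial_y^2+h-E
\]
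on $\cV$, and set $K[u]=K(u,u)$, $u'=\partial_yu$ and $u_0(y)=\langle\chi,u(y,\cdot)\rangle$.

Let $\eta(y)$ be a smooth step from $0$ at $y\le\ell$ to $1$ at $y\ge2\ell$. Define
\[
B=-\eta'\partial_y-\tfrac12\eta'',\qquad G=\chi\,Be^{iky},\qquad
W_1=e^{(y-2\ell)_+}-1,\qquad W_2=e^{c_2(D-\ell/4)_+/\Lambda}-1,
\]
with a small constant $c_2\le c_1/2$. By Lemma~\ref{lem:cloud}, $\|W_2\chi\|$ is negligible. Let $\cY$ be the Hilbert space of functions $F$ on the domain that satisfy $F_0(y)=0$ for $y>2\ell$, with norm $\|(1+W_1+W_2)F\|$.

\begin{lemma}\label{lem:stationary}
There is a linear map $F\mapsto(w,a)$ from $\cY$ to $(\cY\cap\cV)\times\mathbb C$ such that
\begin{equation}
K(v,w)=\langle v,F-aG\rangle\quad\text{for all }v\in\cV,\qquad
\|w\|_\cY+|a|\le\Lambda^C\|F\|_\cY .
\label{eq:inner}
\end{equation}
For $F=-\chi Be^{-iky}$, the coefficient $a=S$ has $|S|=1$.
\end{lemma}

\begin{proof}
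\emph{Outgoing problem.} Suppose $u\in\cV$ satisfies
\begin{equation}
K(v,u)-\frac{ik}2\,\overline{v_0(R)}\,u_0(R)=\langle v,F\rangle\quad\text{for all }v\in\cV,
\label{eq:outgoing}
\end{equation}
with $F\in L^2$. For $y>\ell$ the domain is a product. There $-\frac12u_0''-Eu_0=F_0$, and $u_0'(R)=iku_0(R)$. Taking $v=u$ gives
\begin{equation}
K[u]\le\|u\|\|F\|,\qquad \tfrac k2|u_0(R)|^2\le\|u\|\|F\| .
\label{eq:flux}
\end{equation}

The lower boundary is a graph over $r$. Hence the dilated function $u_s(y,r)=u(y/(1+s),r)$ lies in $\cV$ for $s>0$, and $(u_s-u)/s\to-yu'$ in $L^2$. Since $K\ge-E$,
\[
2\,\mathrm{Re}\,K(u_s-u,u)=K[u_s]-K[u]-K[u_s-u]\le K[u_s]-K[u]+O(s^2).
\]
Put $e(y)=\langle u(y),(h-E)u(y)\rangle$. Because $\Delta\ge E$, we have $e\ge-E|u_0|^2$. Also
\[
K[u_s]=\int_0^{R/(1+s)}\Big[\frac{\|u'(y)\|^2}{2(1+s)}+(1+s)\,e(y)\Big]dy .
\]
It follows that
\[
\limsup_{s\downarrow0}\frac{K[u_s]-K[u]}s\le K[u]-\|u'\|^2+ER\,|u_0(R)|^2 .
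\]
Insert $v=(u_s-u)/s$ in Eq.~\eqref{eq:outgoing} and take twice the real part. The boundary term tends to $k^2R|u_0(R)|^2$. With Eq.~\eqref{eq:flux} we obtain
\[
\|u'\|^2\le2R\|u'\|\|F\|+(1+3kR)\|u\|\|F\| .
\]
Since $u$ vanishes at $y=0$, we have $\|u\|\le R\|u'\|$. Therefore
\begin{equation}
\|u\|\le3R^2(1+kR)\,\|F\| .
\label{eq:resolvent}
\end{equation}
This constant does not depend on the number of internal coordinates.

The form in Eq.~\eqref{eq:outgoing} is closed and sectorial. The adjoint of its operator is the complex conjugate operator, which obeys the same bound. The operator is therefore invertible, and $u$ exists for every $F$.

For $F\in\cY$ we have $u_0=ae^{iky}$ on $y>2\ell$, with $a$ bounded by Eqs.~\eqref{eq:flux} and~\eqref{eq:resolvent}. Then $w=u-a\eta\chi e^{iky}$ solves the equation in~\eqref{eq:inner}. It has $w_0=0$ on $y>2\ell$, and $\|w\|\le\Lambda^C\|F\|$.

\emph{Weights.} Let $W$ be $W_1$ or a bounded truncation $\min\{W_2,m\}$. At each $y$, the function $W_1w$ is orthogonal to $\chi$. The function $W_2w$ is supported in $D>\ell/4$, where $\chi^2$ has mass less than $\frac12$. In both cases $K[Ww]\ge(\Delta/2-E)\|Ww\|^2$. For small $c_2$,
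\[
\tfrac12|\partial_yW|^2+\tfrac1{2N}|\nabla_rW|^2\le\tfrac\Delta{16}(1+W)^2 .
\]
Testing Eq.~\eqref{eq:inner} with $v=W^2w$ thus gives
\[
(\Delta/2-E)\|Ww\|^2\le\|Ww\|\,\|W(F-aG)\|+\tfrac\Delta8\big(\|w\|^2+\|Ww\|^2\big).
\]
Hence $\|Ww\|\le C(\|W(F-aG)\|+\|w\|)$. Letting $m\to\infty$ completes the bound in Eq.~\eqref{eq:inner}.

\emph{Flux.} For $F=-\chi Be^{-iky}$, the function $\psi=w+\eta\chi(e^{-iky}+Se^{iky})$ satisfies $K(v,\psi)=\frac12\overline{v_0(R)}\psi_0'(R)$. Since $K[\psi]$ is real, $|S|=1$.
\end{proof}

\subsection{Passage through one collision}

\emph{Comparison with the exact dynamics.} Put $\|v\|_+^2=\|v\|^2+\langle v,H(t_0)v\rangle$. Doubling the couplings multiplies $E_b$ by four. This implies that the kinetic energy is at most $2H+2|E_b|$, so $\|\nabla v\|\le N^C\|v\|_+$. Since $\partial_tH\le CH$, the exact evolution increases $\|\cdot\|_+$ by at most a constant factor over a time $LT$.

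Now let $\tilde\Psi(t)$ be a trial solution on such a time interval, with $\|\tilde\Psi\|_+\le N^C$. Suppose that $|\langle v,(i\partial_t-H)\tilde\Psi\rangle|$ is a negligible multiple of $\|v\|_+$ for all $v$. Let $\Psi$ be the exact solution with the same initial value. Taking $v=\Psi-\tilde\Psi$ shows that $\partial_t\|\Psi-\tilde\Psi\|^2$ is negligible, and hence so is $\|\Psi-\tilde\Psi\|$.

For a smooth real cutoff $Z$,
\begin{equation}
\langle v,[H,Z]\tilde\Psi\rangle=\langle\nabla Z\cdot\nabla v+\tfrac12v\nabla^2Z,\ \tilde\Psi\rangle .
\label{eq:cutoff}
\end{equation}
A cutoff with $|\partial_tZ|+|\nabla Z|+|\nabla^2Z|\le N^C$ is therefore harmless if $\tilde\Psi$ has negligible $L^2$ norm where $Z\ne1$.

\emph{Profiles.} Let $\cP_n(\Gamma)$ consist of the polynomials of degree at most $n$ multiplied by $e^{i\xi\cdot\Gamma\xi/2}$. The matrix $\Gamma$ always lies in a fixed compact set of symmetric matrices with $\mathrm{Im}\,\Gamma>0$. Writing $\xi_i$ and $\partial_i$ as ladder operators shows that they map $\cP_n$ to $\cP_{n+1}$ with norm at most $C\sqrt{n+1}$.

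For $\varphi\in\cP_n$ with $n\le C\Lambda$, this gives $\||\xi|^\Lambda\varphi\|\le(C\Lambda)^{\Lambda/2}\|\varphi\|$. The part of $\varphi$ in $|\xi|>c\Lambda$ is thus a negligible multiple of $\|\varphi\|$. The same holds for its first derivatives, and hence for its restrictions to hyperplanes.

A \emph{tame} profile is a sum
\[
\varphi=\sum_{j=0}^\Lambda\ep^j\varphi_j,\qquad\varphi_j\in\cP_{n+3j}(\Gamma),\qquad\|\varphi_j\|\le\Lambda^{C(j+1)},\qquad n\le\Lambda .
\]
Free evolution changes $\Gamma$ but preserves degrees and norms. We call a state \emph{localized} if, up to a negligible error, it is supported where $|Q-q(t)|\le N^{-1/3}$ and $D\le\ell$.

\emph{Free flight.} At times farther than $\ep\Lambda$ from every collision, Eq.~\eqref{eq:distance} gives $z_\sigma\ge c\ep\Lambda\gg\ep^2\ell$. Cut the packet~\eqref{eq:packet} off smoothly to the region $D<\ell$, $|Q-q|<c\ep\Lambda/2$, which lies inside $\Omega$. For a tame profile this cutoff is harmless. The packet therefore follows the exact dynamics, up to a negligible error, and is localized.

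\begin{lemma}\label{lem:collision}
Let a clean trajectory collide at time $t_c$ with normal speed $k$, and put $\beta=b\cdot\nn$. There are linear maps $\cR_j:\cP_n(\Gamma^-)\to\cP_{n+3j}(\Gamma^+)$, with $\|\cR_j\|\le\Lambda^{Cj}$ for $n+3j\le4\Lambda$, that have the following property.

Let the incoming profile $\varphi^-$, extrapolated freely to $t_c$, be tame. Up to a negligible error, the exact evolution from $t_c-\ep\Lambda$ to $t_c+\ep\Lambda$ takes the incoming packet to the outgoing packet whose tame profile has
\[
\varphi^+_j=\sum_{i\le j}\cR_{j-i}\,\varphi^-_i .
\]
The state is localized throughout. For $x\perp\nn$, the leading map is
\begin{equation}
(\cR_0\varphi)(x+\zeta\nn)=S\,e^{-i\beta f(t_c)\zeta^2/k}\,\varphi(x-\zeta\nn).
\label{eq:R0}
\end{equation}
\end{lemma}

The map~\eqref{eq:R0} is unitary and implements the classical map~\eqref{eq:linrefl}. It defines $\Gamma^+$.

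\begin{proof}
\emph{Local variables.} The motion parallel to the face is unaffected by the collision. Put $t=t_c+\ep\tau$, $Q_\parallel=q_\parallel(t)+\ep x$ and $z=\ep^2y$. Remove from $\Psi$ the parallel part of the phase in Eq.~\eqref{eq:packet}, a constant factor, and the factor $e^{-iE\tau/\ep}$. Equation~\eqref{eq:scaled} becomes $\cL U=0$, where
\[
\cL=K-i\ep\partial_\tau+\ep^2\big[-\tfrac12\nabla_x^2+\beta f(t_c+\ep\tau)\,y\big]=K+\sum_{m\ge1}\ep^m\cL_m .
\]
Let $I''(t)=f(t_c+t)$, with $I(0)=I'(0)=0$. In these variables the incoming ($-$) and outgoing ($+$) free packets are $\chi\,U^\pm\varphi^\pm$, where
\begin{align}
U^\pm\varphi&=e^{i\Theta^\pm}\,\big(e^{i\ep\tau\nabla^2/2}\varphi\big)\Big(x+\nn\big[\ep y\mp k\tau+\beta I(\ep\tau)/\ep\big]\Big),
\label{eq:U}\\
\Theta^\pm&=\pm ky-\beta I'(\ep\tau)\,y+\ep^{-2}\Big[\pm k\beta I(\ep\tau)-\frac{\beta^2}2\int_0^{\ep\tau}I'(t)^2dt\Big].\notag
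\end{align}

\emph{Expansion of the free packets.} Treat $\ep$ as a free parameter, with $K$, $\Lambda$ and $\ell$ fixed, and expand $U^\pm=\sum_j\ep^jU_j^\pm$. The leading term is $U_0^\pm=e^{\pm iky}\cT^\pm$, where
\[
(\cT^\pm\varphi)(\tau,x)=e^{\pm ik\beta f(t_c)\tau^2/2}\,\varphi(x\mp k\tau\nn).
\]
The maps $\sqrt k\,\cT^\pm$ are unitary. They send $\cP_n(\Gamma^\pm)$ onto a common space $\cP_n(\Gamma_c)$ of functions of $(\tau,x)$. In Eq.~\eqref{eq:U}, each power of $\ep$ comes with at most three factors of $\tau$ or derivatives. Hence $U_j^\pm\varphi\in\cP_{n+3j}(\Gamma_c)$ at each $y$.

Now take $n\le4\Lambda$, $|\tau|\le\Lambda$, $0\le y\le R$, and complex $\ep$ with $|\ep|\le\Lambda^{-4}$. The phase $\Theta^\pm$ differs from its value at $\ep=0$ by $O(1/\Lambda)$. The evolution time $\ep\tau$ and the change in the argument of $\varphi$ are both $O(\Lambda^{-2})$. Expand in these two quantities. With $n'=n+2i+m+1$, use
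\[
\|\nabla^{2i}\partial_\nn^m\varphi\|_{H^1}\le(Cn')^{i+(m+1)/2}\|\varphi\|,\qquad \frac{n'^{\,i}}{i!}\le\Lambda^ie^{n'/\Lambda}.
\]
The double series converges geometrically. It shows that $U^\pm\varphi$ and $\partial_yU^\pm\varphi$ are analytic in $\ep$ and bounded by $\Lambda^C\|\varphi\|$ in $L^2(dx)$.

Cauchy's inequality then bounds their $j$th Taylor coefficients by $\Lambda^{C(j+1)}\|\varphi\|$ on $|\tau|\le\Lambda$. For $j\le2\Lambda$, the tail estimate for $\cP_{n+3j}$ extends this bound to $L^2(d\tau\,dx)$.

\emph{Matching.} We use the trial function
\begin{equation}
U=\eta(y)\,\chi\,\big(U^-\varphi^-+U^+\varphi^+\big)+w,\qquad w=\sum_{j=0}^\Lambda\ep^jw_j(\tau,x,y,r).
\label{eq:ansatz}
\end{equation}
The free packets solve the equation exactly, so $\cL U=\chi B(U^-\varphi^-+U^+\varphi^+)+\cL w$. The coefficient of $\ep^j$ vanishes when
\begin{equation}
Kw_j+(\cT^+\varphi_j^+)\,G
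=-\chi B\Big(\sum_{i\le j}U^-_{j-i}\varphi_i^-+\sum_{i<j}U^+_{j-i}\varphi_i^+\Big)-\sum_{i<j}\cL_{j-i}w_i .
\label{eq:recursion}
\end{equation}
Multiplication by $y$ preserves $\cY$. The operator $\cL_m$ therefore maps $\cP_n\otimes\cY$ to $\cP_{n+3m}\otimes\cY$, with norm at most $\Lambda^{Cm}$ for the degrees in question. By induction, the right side of Eq.~\eqref{eq:recursion} lies in $\cP_{n+3j}(\Gamma_c)\otimes\cY$.

Lemma~\ref{lem:stationary}, applied in the variables $(y,r)$, now determines $w_j$ and $\varphi_j^+$. The numbers $a_j=\|w_j\|+\|\varphi_j^+\|$ obey
\[
a_j\le\sum_{i\le j}\Lambda^{C(j-i+1)}\|\varphi_i^-\|+\sum_{i<j}\Lambda^{C(j-i)}a_i ,
\]
so $a_j\le\Lambda^{C'(j+1)}$. The recursion is linear and depends on $i,j$ only through $j-i$. Applied to an input with the single term $\varphi_0^-$, it defines the maps $\cR_j$ and gives their bounds. At $j=0$ it gives $\cT^+\varphi_0^+=S\,\cT^-\varphi_0^-$, which is Eq.~\eqref{eq:R0}.

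\emph{Error.} For $|\tau|\le\Lambda$, the residual $\cL U$ is an analytic function of $\ep$ with values in $L^2$. It is bounded by $\Lambda^C$ on a disk $|\ep|\le\Lambda^{-C}$, and it vanishes to order $\Lambda+1$ at the origin. At $\ep=N^{-1/2}$ it is therefore at most $\Lambda^C(\ep\Lambda^C)^{\Lambda+1}$, which is negligible.

Cut $w$ off smoothly in $5\ell/2<y<R$. Then cut the whole trial function off in $\ell/2<D<\ell$ and in $\frac12N^{-0.48}<|Q-q(t_c)|<N^{-0.48}$. The first cutoff is harmless because of the weight $W_1$, the second because of $W_2$ and Lemma~\ref{lem:cloud}, and the third because of the tail estimate.

On the remaining support $\rho\le D<\ell$, so the Dirichlet condition on this face holds exactly. By Eq.~\eqref{eq:distance}, all other faces are at distance at least $cN^{-0.47}$ and are not reached. Taking $v=w_j$ in Eq.~\eqref{eq:inner} bounds $K[w_j]$, so the trial state has $\|\cdot\|_+\le N^C$. It is thus negligibly close to an exact solution, and it is localized.

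At $\tau=-\Lambda$, three terms are negligible by the tail estimate: $w$, the outgoing packet on $y>0$, and the incoming packet on $y<2\ell$. The trial state therefore reduces to the incoming packet. At $\tau=\Lambda$ it reduces to the outgoing packet in the same way.
\end{proof}

\subsection{Long times}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Start from a Gaussian packet on the first trajectory of Lemma~\ref{lem:classical}. After each collision keep only the leading profile $\cR_0\varphi$. It is again a normalized Gaussian, and the error is at most $\ep\Lambda^C$. The matrices $\Gamma$ stay in a compact set because the linearized flow is bounded.

By unitarity the errors add. There are $O(N^{1/8})$ collisions, so the total error is $O(N^{-3/8}\Lambda^C)=o(N^{-1/4})$. In a localized state all atoms of cloud $\sigma$ are within $O(N^{-1/3})$ of $\bar X_\sigma(t)$. Squaring the error gives the claim.
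\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Use the periodic trajectory of Lemma~\ref{lem:classical}, and write $\cJ=\cJ_{t_0}$. Compose the finitely many flights and collisions in one period. Up to a negligible error, $\cU^L$ then acts on tame profiles by a series $\sum_j\ep^j\cM_j$, with the product truncated at order $\Lambda$. The map $\cM_j$ raises the degree by at most $3j$ and has norm at most $\Lambda^{Cj}$.

\emph{Leading order.} The unitary $\cM_0$ transforms $(\xi,-i\nabla)$ by the classical monodromy matrix, which determines it up to a phase~\cite{Folland}. The $2M$ eigenvalues $e^{\pm i\theta L/s_i}$ of $\mathsf M$ are distinct. The perturbed monodromy matrix is therefore also symplectically conjugate to rotations, by angles $\theta_i=\theta L/s_i+O(N^{-1/3})$. The conjugating matrices can be chosen to converge as $N\to\infty$.

Hence $\cM_0$ has an orthonormal basis of Hermite eigenfunctions $e_n$, $n\in\mathbb N_0^M$. Those with $|n|\le m$ span $\cP_m(\Gamma)$, for one matrix $\Gamma$ that we now fix. The eigenvalues are a common phase times $e^{\mp i\sum n_i\theta_i}$, with one sign for all $n$. As $N\to\infty$, the $e_n$ converge to a fixed orthonormal basis.

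For an integer $l\ge0$, let $\cE$ be the span of the $e_n$ with $\sum_in_iL/s_i=l$. Its dimension is finite because all the rotations have the same sense. Consider an eigenvalue of $\cM_0$ on $\cE$ and an eigenvalue belonging to any $e_n\notin\cE$ with $|n|\le4\Lambda$. For $N$ large, depending on $l$, the Diophantine condition separates them by at least
\begin{equation}
c\Lambda^{-\nu}-C\Lambda N^{-1/3}\ge\Lambda^{-\nu-1}.
\label{eq:divisor}
\end{equation}

\emph{Higher orders.} We seek maps $\Phi=\sum_{j\le\Lambda}\ep^j\Phi_j$ from $\cE$ to tame profiles, and $\mu=\sum_{j\le\Lambda}\ep^j\mu_j$ on $\cE$, such that $\cM\Phi=\Phi\mu$ through order $\Lambda$. Let $\Pi$ be the projection onto $\cE$. Take $\Phi_0$ to be the inclusion and $\mu_0=\cM_0|_\cE$, and require $\Pi\Phi_j=0$ for $j\ge1$. The equations at order $j$ are
\begin{align*}
\mu_j&=\Pi\sum_{i<j}\cM_{j-i}\Phi_i,\\
\cM_0\Phi_j-\Phi_j\mu_0&=\sum_{0<i<j}\Phi_i\mu_{j-i}-(1-\Pi)\sum_{i<j}\cM_{j-i}\Phi_i .
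\end{align*}
The second equation is solved in the basis $e_n$ by dividing by the differences~\eqref{eq:divisor}. The range of $\Phi_j$ lies in $\cP_{l+3j}$.

We claim that $\|\Phi_j\|,\|\mu_j\|\le\Lambda^{C_1(2j-1)}$ for $j\ge1$. If this holds below order $j$, each term on the right sides is at most $\Lambda^{C+C_1(2j-2)}$, provided $C_1\ge C$. There are at most $2\Lambda$ terms, and the division costs at most $\Lambda^{\nu+2}$. The claim follows with $C_1=C+\nu+4$. This exponent does not depend on $l$, so one value of $\alpha$ serves for all $l$.

The profiles in the range of $\Phi$ are therefore tame, and the terms of $\Phi\mu$ beyond order $\Lambda$ are negligible. We conclude that
\begin{equation}
\cU^L\cJ\Phi=\cJ\Phi\mu+\text{negligible},\qquad\|\Phi-\Phi_0\|\le\ep\Lambda^C .
\label{eq:intertwine}
\end{equation}

\emph{Iteration.} The map $\cJ\Phi$ is close to an isometry. Let $\hat\Pi$ be the projection onto its range. By Eq.~\eqref{eq:intertwine} and unitarity,
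\begin{equation}
\|(1-\hat\Pi)\,\cU^{mL}\,\hat\Pi\|\le m\,N^Ce^{-c\Lambda}\qquad\text{for all }m\ge1 .
\label{eq:leak}
\end{equation}
Every unit vector in this range is localized during the following period $LT$. Since $\Lambda=\lfloor N^{2\alpha}\rfloor$, the bound~\eqref{eq:leak} is still negligible for $m\le Ct_*$. Every such vector therefore stays localized up to time $t_*$.

For $l=0$ the space $\cE$ is one-dimensional. Let $\Psi_*$ be the normalized state $\cJ\Phi e_0$. Unitarity and Eq.~\eqref{eq:intertwine} make $|\mu|-1$ negligible. Defining $E_*$ by $e^{-iE_*LT}=\mu/|\mu|$ proves (i).

For $0\le i<j<L$, there is a time $t$ at which $\bar X(t+iT)\ne\bar X(t+jT)$. At that time the evolved states $\cU^i\Psi_*$ and $\cU^j\Psi_*$ are localized in disjoint regions. Their overlap is conserved, so it is negligible. Applying $\cU$ to the cat states and using (i) proves (ii).

For (iii), fix $\delta>0$. For large $N$, the profile $\varphi$ is within $\delta$ of a sum of vectors from finitely many spaces $\cE$, whose labels $l$ do not depend on $N$. Applying the corresponding maps $\Phi$ changes this sum by $o(1)$ and gives a state that stays localized up to time $t_*$. By unitarity, $\sup_{0\le t-t_0\le t_*}[1-P(t)]\le(\delta+o(1))^2$. Since $\delta$ is arbitrary, (iii) follows.
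\end{proof}

\section{Summary}\label{sec:summary}

We have shown that the exact dynamics of a stack of impenetrable Bose clouds on an oscillating mirror supports complex DTCs with period $\mathrm{lcm}(s_1,\dots,s_M)\,T$. This holds for any number of clouds and any distinct resonances. Once the clouds are large, any fixed attraction suffices. For Diophantine driving amplitudes and separated collisions, the lifetime is at least $\exp(N^\alpha)$. The bound includes all decay channels of the Hamiltonian~\eqref{eq:H}, among them tunneling, evaporation and heating by the drive.

The analysis also shows that two clouds in coprime resonances reach the mirror together once per period. A population imbalance with the sign of $\kappa$ turns this event into four binary collisions on a stable orbit. For the $2{:}1$ and $3{:}1$ resonances with $\lambda<\frac14$, the upper cloud should be the larger one.

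The results are asymptotic. We have not optimized $\alpha$ or estimated the atom number at which the bounds set in, so they do not test the four-atom thresholds of Ref.~\cite{GS}. They concern the strictly one-dimensional model and do not cover the mean-field scaling $g_\sigma\propto1/N$. For patterns with simultaneous events, outside case (b) of Theorem~\ref{thm:long}, only the power-law lifetime of Theorem~\ref{thm:all} is proved. It remains open whether triple collisions actually shorten the lifetime.

\end{document}
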